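\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemm}[Theo]{Lemma}
\newtheorem{Coro}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[Theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\cconv}{\overline{\mathrm{conv}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ac}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The stopping time space and SCD spaces]{The stopping time space and slicely countably determined Banach spaces}
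\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Banach space with an unconditional basis is slicely countably determined (SCD) if and only if it contains no copy of Rosenthal's stopping time space. The same holds for every subspace of an unconditional sum of SCD spaces. A separable order continuous Banach lattice is SCD if and only if it is order dentable and contains no copy of the stopping time space. Consequently, a non-SCD space with an unconditional basis contains every $\ell_p$, $1\le p<\infty$; an $E$-sum of SCD spaces is SCD exactly when $E$ is; and for separable lattices without $c_0$, being SCD is the Radon--Nikod\'ym property.
\end{abstract}

\maketitle

\section{Introduction}

Slicely countably determined (SCD) Banach spaces were introduced by Avil\'es, Kadets, Mart\'in, Mer\'i and Shepelska \cite{SCD}. This class contains the separable spaces with the Radon--Nikod\'ym property (RNP) and the separable spaces without copies of $\ell_1$. It has become a standard tool in the study of the Daugavet equation and of numerical index one. Our purpose is to describe it, among spaces with an unconditional basis and among order continuous lattices, by means of a forbidden subspace.

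We begin with the definition. A \emph{slice} of a bounded set $C\subset X$ is a non-empty set of the form $\{x\in C\colon f(x)>\gamma\}$ with $f\in X^*$ and $\gamma\in\R$. In particular, $C$ counts as a slice of itself.

\begin{Defi}[\cite{SCD,KPW}]
A countable family of slices of $C$ is \emph{determining} if $C\subset\cconv(B)$ for every set $B$ which meets all members of the family. The set $C$ is \emph{SCD} if it has such a family. A Banach space is \emph{SCD} if all its bounded subsets are.
\end{Defi}

SCD spaces are separable, and their subspaces are SCD. We shall use the following further facts.

\begin{Prop}\label{known}
\leavevmode
\begin{enumerate}
\item[(i)] A bounded set is SCD if and only if its closed convex hull is \cite[Lemma~1.3]{KPW}.
\item[(ii)] A separable, closed, bounded and convex set with the RNP is SCD \cite[Example~2.9]{SCD}.
\item[(iii)] A finite direct sum of SCD spaces is SCD \cite[Corollary~3.9]{SCD}.
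\item[(iv)] An SCD space with the alternative Daugavet property is lush, and hence has numerical index one \cite[Section~4]{SCD}.
\end{enumerate}
\end{Prop}

For many years the only known separable non-SCD spaces were those admitting a norm with the Daugavet property. Such spaces do not embed into a space with an unconditional basis \cite{KSSW}. It was therefore asked in \cite{SCD}, and again in \cite[Section~5]{KPW}, whether every space with an unconditional basis is SCD. There was evidence in favour. The unit ball of a space with a $1$-unconditional basis is SCD \cite[Theorem~3.1]{KMMW} (see also \cite{RR}), and an $E$-sum of SCD spaces is SCD if the $1$-unconditional basis of $E$ is shrinking or boundedly complete \cite[Section~3]{SCD}. Recently L\~oo and Perreau \cite{LP} showed that the answer is negative: the binary tree space is not SCD.

This leaves the problem of saying \emph{which} spaces with an unconditional basis are SCD. For the two properties that SCD generalises, the answer comes from the theorems of James \cite{James}: such a space has the RNP if and only if it does not contain $c_0$, and it has a separable dual if and only if it does not contain $\ell_1$. We show that for SCD there is again a single obstruction, and that it is a classical space.

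Let $\Tr$ be the tree of finite sequences of zeros and ones. We write $s\preceq t$ if $s$ is an initial segment of $t$, and $|s|$ for the length of $s$. An \emph{antichain} is a set of pairwise incomparable nodes.

\begin{Defi}
The \emph{stopping time space} $\St$ is the completion of $c_{00}(\Tr)$ for the norm
\[
\|c\|_{\St}=\sup\Bigl\{\sum_{s\in\ac}|c_s|\colon \ac\subset\Tr\text{ is an antichain}\Bigr\}.
\]
\end{Defi}

This space, usually denoted by $S^1$, is due to Rosenthal; see \cite{BO,Ap}. Its unit vectors $(e_s)$ form a $1$-unconditional basis. Here are our two main results.

\begin{Theo}\label{mainA}
Let $Y$ have an unconditional basis or, more generally, an unconditional Schauder decomposition into SCD spaces. A closed subspace of $Y$ is SCD if and only if it contains no isomorphic copy of $\St$.
\end{Theo}

Some assumption on $Y$ is needed, since $L_1[0,1]$ is not SCD and does not even contain $c_0$. For lattices this second phenomenon can be isolated exactly. Ghoussoub and Talagrand \cite{GT} proved that a separable Banach lattice has the RNP if and only if it is order dentable (see Definition~\ref{def:od}) and does not contain $c_0$. Replacing $c_0$ by $\St$ gives the SCD property.

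\begin{Theo}\label{mainB}
A separable order continuous Banach lattice is SCD if and only if it is order dentable and contains no isomorphic copy of $\St$.
\end{Theo}

Since $\St$ contains every $\ell_p$, the question of \cite{SCD,KPW} has a positive answer for every space that omits one of them (Corollary~\ref{cor:lp}). We also obtain the exact form of the theorem on $E$-sums (Corollary~\ref{cor:sums}) and descriptions of the SCD spaces among rearrangement invariant spaces and among lattices without $c_0$ (Corollary~\ref{cor:lattices}). The binary tree space cannot take the place of $\St$ in these theorems (Proposition~\ref{prop:c0l1}).

The closest earlier results on finding copies of $\St$ that we know of are those of Apatsidis \cite{Ap}. He characterises the operators into $\St$, defined on a space with an unconditional basis, which preserve a copy of $\St$. We do not use these results.

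Section~\ref{sec:S} deals with the space $\St$, and shows in particular that it is not SCD. Section~\ref{sec:tree} contains the main construction, which is valid in every separable non-SCD space. Theorems~\ref{mainA} and~\ref{mainB} are proved in Sections~\ref{sec:sums} and~\ref{sec:lattices}, and the last section lists some open problems. All spaces are real, all operators are bounded and linear, and $B_X$ is the closed unit ball of $X$.

\section{The stopping time space}\label{sec:S}

Let $\Delta=\{0,1\}^{\N}$, and let $\Pb$ be the coin tossing measure on $\Delta$. For $s\in\Tr$, the \emph{cylinder} $[s]$ is the set of all $\omega\in\Delta$ that begin with $s$. A set of nodes is an antichain exactly when the corresponding cylinders are pairwise disjoint.

\subsection{Recognising the basis}

The first lemma is a standard description of the norm.

\begin{Lemm}\label{lem:measure}
For $c\in c_{00}(\Tr)$, the norm $\|c\|_{\St}$ is the least total mass of a positive measure $\mu$ on $\Delta$ with $|c_s|\le\mu[s]$ for all $s\in\Tr$.
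\end{Lemm}

\begin{proof}
Such a measure has mass at least $\|c\|_{\St}$, because antichains give disjoint cylinders. Conversely, let $m(s)$ be the norm of the restriction of $c$ to $\{t\colon s\preceq t\}$. Then $m(s)\ge|c_s|$ and $m(s)\ge m(s0)+m(s1)$. Starting with $\mu[\emptyset]=m(\emptyset)$, we can therefore split $\mu[s]=\mu[s0]+\mu[s1]$ recursively, in such a way that $\mu[t]\ge m(t)$ for every $t$.
\end{proof}

A family $(z_s)$ is \emph{$K$-unconditional}, where $K\ge1$, if $\|\sum a_sz_s\|\le K\|\sum b_sz_s\|$ for all finitely supported families of scalars with $|a_s|\le|b_s|$.

\begin{Lemm}\label{lem:recognise}
Let $\eps,M>0$, and let $(y_s)_{s\in\Tr}$ be vectors of a Banach space $Y$ such that
\begin{enumerate}
\item[(a)] $\|\sum_{t\preceq s}y_t\|\le M$ for every $s\in\Tr$;
\item[(b)] for every finite antichain $\ac$ there is $f\in B_{Y^*}$ with $f(y_s)\ge\eps$ for all $s\in\ac$.
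\end{enumerate}
Suppose that $\sum_s\|y_s-z_s\|\le\eps/(4K)$ for some $K$-unconditional family $(z_s)$ in $Y$. Then both $(y_s)$ and $(z_s)$ are equivalent to the basis of $\St$.
\end{Lemm}

\begin{proof}
Put $\theta=\eps/(4K)$. The family $(z_s)$ satisfies (a) with $M+\theta$ and (b) with $3\eps/4$. Let $c$ be supported on nodes of length at most $n$, and let $\mu$ be a measure of mass $\|c\|_{\St}$ as in Lemma~\ref{lem:measure}. Then
\[
\Bigl\|\sum_sc_sz_s\Bigr\|\le K\Bigl\|\sum_{|s|\le n}\mu[s]z_s\Bigr\|
=K\Bigl\|\sum_{|t|=n}\mu[t]\sum_{s\preceq t}z_s\Bigr\|\le K(M+\theta)\|c\|_{\St}.
\]
On the other hand, for every finite antichain $\ac$,
\[
K\Bigl\|\sum_sc_sz_s\Bigr\|\ge\Bigl\|\sum_{s\in\ac}|c_s|z_s\Bigr\|\ge\frac{3\eps}4\sum_{s\in\ac}|c_s|,
\]
so $\|\sum c_sz_s\|\ge3\theta\|c\|_{\St}$. Finally, $\|\sum c_s(y_s-z_s)\|\le\theta\|c\|_{\St}$, which gives the assertion for $(y_s)$.
\end{proof}

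\subsection{The space $\St$ is not SCD}

\begin{Theo}\label{thm:SnotSCD}
The stopping time space is not SCD.
\end{Theo}

\begin{proof}
Split $\N$ into consecutive finite intervals $I_1<I_2<\dots$, so that every positive integer is the cardinality of infinitely many of them. Put
\[
n_j=\max I_j,\qquad Z_j=\{\omega\in\Delta\colon\omega_i=0\text{ for all }i\in I_j\}.
\]
The events $Z_j$ are independent, and $\Pb(Z_j)=2^{-|I_j|}$. For a finite set $F\subset\N$, let $\mu_F$ be the measure $\Pb$ conditioned on $\bigcap_{j\in F}Z_j$, and define
\[
x_F=\sum_{j\in F}\ \sum_{|s|=n_j}\mu_F[s]\,e_s.
\]
Thus $x_\emptyset=0$, and $\|x_F\|\le1$ by Lemma~\ref{lem:measure}. We show that the set $D$ of all the $x_F$ is not SCD.

Fix $F$, and let $j$ be larger than all elements of $F$. The measures $\mu_F$ and $\mu_{F\cup\{j\}}$ agree on cylinders of length less than $\min I_j$. Hence
\[
x_{F\cup\{j\}}=x_F+u_j,\qquad\text{where}\quad u_j=\sum_{|s|=n_j}\mu_{F\cup\{j\}}[s]\,e_s.
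\]
If $|I_j|=k$, then $\mu_{F\cup\{j\}}\le2^k\mu_F$. The $u_j$ are disjointly supported, so by Lemma~\ref{lem:measure} every finite sum $\sum\pm u_j$ over indices with $|I_j|=k$ has norm at most $2^k$. It follows that, for each fixed $k$,
\begin{equation}\label{eq:weak}
x_{F\cup\{j\}}\to x_F\quad\text{weakly as $j\to\infty$ with $|I_j|=k$.}
\end{equation}

Now let $(V_i)_{i\ge1}$ be any sequence of slices of $D$, and pick $x_{F_i}\in V_i$. By \eqref{eq:weak} we can choose $j_1<j_2<\dots$ with $|I_{j_i}|=i+1$ and $x_{G_i}\in V_i$, where $G_i=F_i\cup\{j_i\}$. The sets
\[
W_i=Z_{j_i}\setminus\bigcup_{l<i}Z_{j_l}
\]
are pairwise disjoint, and $W_i$ is a union of cylinders of length $n_{j_i}$. The nodes of all these cylinders form an antichain $\ac$. So $f(c)=\sum_{s\in\ac}c_s$ defines a bounded functional on $\St$, and
\[
f(x_G)=\sum_{i\colon j_i\in G}\mu_G(W_i)\qquad\text{for every finite }G\subset\N.
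\]
Suppose that $G$ contains some $j_i$, and take the least such $i$. Then $\mu_G(Z_{j_i})=1$, while $\mu_G(Z_{j_l})=2^{-l-1}$ for $l<i$. Hence $f(x_G)\ge\mu_G(W_i)\ge1/2$.

In particular, $f(x_{G_i})\ge1/2$ for every $i$. The closed convex hull of the points $x_{G_i}\in V_i$ therefore misses $0\in D$, and $(V_i)$ is not determining.
\end{proof}

\subsection{Some subspaces of $\St$}

The next two propositions are not needed for the main theorems, but they explain what these theorems say. The first one is attributed to G.~Schechtman (unpublished; see \cite{Ap}), and we include a proof.

\begin{Prop}\label{prop:lp}
The space $\St$ contains copies of $c_0$ and of $\ell_p$ for every $1\le p<\infty$.
\end{Prop}

\begin{proof}
A branch spans $c_0$, and an infinite antichain spans $\ell_1$. Let $1<p<\infty$. Split $\N$ into consecutive intervals $J_n$ with $|J_n|=n+1$. Let $r_n(\omega)$ be the number of initial zeros of $\omega|_{J_n}$, and put $\xi_n=2^{r_n/p}$. The $\xi_n$ are independent, and
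\[
\Pb(\xi_n>t)\le t^{-p}\quad(t>0),\qquad
\Pb(\xi_n\ge t)\ge\tfrac12t^{-p}\quad(1\le t^p\le2^{n+1}).
\]
Define $v_n=\sum_{|s|=\max J_n}\bigl(\int_{[s]}\xi_n\,d\Pb\bigr)e_s$, and let $(c_n)$ be finitely supported with $\sum|c_n|^p=1$. Then
\[
\Bigl\|\sum c_nv_n\Bigr\|=\sup\sum_n\int_{W_n}|c_n|\xi_n\,d\Pb,
\]
where the supremum is over pairwise disjoint sets $W_n$, each $W_n$ being a union of cylinders of length $\max J_n$. This is at most
\[
\Ex\max_n|c_n|\xi_n\le1+\int_1^\infty t^{-p}\,dt=\frac p{p-1}.
\]
For the lower estimate put $H_n=\{|c_n|\xi_n\ge1\}$. We have $\Pb(H_n)\ge|c_n|^p/2$ whenever $|c_n|^p\ge2^{-n-1}$, so $\sum\Pb(H_n)\ge1/4$. The choice $W_n=H_n\setminus\bigcup_{l<n}H_l$ and independence give
$\|\sum c_nv_n\|\ge\Pb(\bigcup H_n)\ge1-e^{-1/4}$.
\end{proof}

The binary tree space of \cite{LP} is defined like $\St$, with chains in place of antichains. It contains $c_0(\ell_1)$: take infinite chains starting at the nodes of an infinite antichain. By \cite{LP} and Theorem~\ref{mainA} it also contains $\St$. The next result shows that it does not embed into $\St$.

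\begin{Prop}\label{prop:c0l1}
The space $\St$ contains no copy of $c_0(\ell_1)$.
\end{Prop}

\begin{proof}
Assume that it does. In each of the copies of $\ell_1$, pass to differences of a coordinatewise convergent subsequence of the basis, and apply a gliding hump. This gives $a,b>0$ with the following property. For every $N$ there are finitely supported vectors $x_{k,i}$ ($k\le N$, $i\in\N$) of norm at most $b$ such that
\[
\Bigl\|\sum_{i\in G}x_{k,i}\Bigr\|\ge a|G|,\qquad\Bigl\|\sum_{k\le N}x_{k,i(k)}\Bigr\|\le b
\]
for all finite $G$ and all choices of $i(k)$. Moreover, the nodes in the support of $x_{k,i+1}$ are longer than those in the support of $x_{k,i}$.

Fix $N>4b/a$. Let $\mu_{k,i}$ be a measure of mass at most $b$ associated with $x_{k,i}$ by Lemma~\ref{lem:measure}. We may assume that $\mu_{k,i}\to\nu_k$ weak$^*$ as $i\to\infty$. Put $\nu=\sum_{k\le N}\nu_k$ and $L=8Nb/a$.

Let $x'_{k,i}$ be the restriction of $x_{k,i}$ to the nodes where $|x_{k,i}(s)|\le L\nu[s]$. All sums $\sum_{i\in G}x'_{k,i}$ have norm at most $L\nu(\Delta)$. Hence, for each $k$, we have $\|x_{k,i}-x'_{k,i}\|>a/2$ for infinitely many $i$. For such $i$ there is an antichain $\ac_{k,i}$ in the support of $x_{k,i}-x'_{k,i}$ on which the sum of $|x_{k,i}|$ exceeds $a/2$. The union $W_{k,i}$ of its cylinders is clopen, and $\nu(W_{k,i})\le b/L=a/(8N)$.

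We can thus choose such indices $i(1),\dots,i(N)$ one after another, so that the supports of the $x_{k,i(k)}$ lie on successive levels and
\[
\mu_{k,i(k)}\Bigl(\bigcup_{l<k}W_{l,i(l)}\Bigr)<\frac a4.
\]
Delete from $\ac_{k,i(k)}$ the nodes whose cylinders lie in this union. This lowers the sum of $|x_{k,i(k)}|$ by less than $a/4$. The remaining nodes, for all $k$ together, form an antichain. Therefore $b\ge Na/4$, a contradiction.
\end{proof}

\section{Trees in non-SCD sets}\label{sec:tree}

In this section we construct a family satisfying (a) and (b) of Lemma~\ref{lem:recognise} in an arbitrary separable non-SCD space. Its members can be made as small as we please under operators of the following kind.

\begin{Defi}
An operator $R\colon X\to Z$ is \emph{tame} if, for all $f_1,\dots,f_m\in X^*$, the operator
\[
x\mapsto(Rx,f_1(x),\dots,f_m(x))\in Z\oplus_\infty\ell_\infty^m
\]
maps bounded convex sets onto SCD sets.
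\end{Defi}

\begin{Lemm}\label{lem:tame}
Let $X$ be separable. An operator $R\colon X\to Z$ is tame in each of the following cases:
\begin{enumerate}
\item[(i)] $Z$ is an SCD space;
\item[(ii)] $R(B_X)$ is contained in a closed bounded convex set $D$ with the RNP.
\end{enumerate}
\end{Lemm}

\begin{proof}
In case (i) apply Proposition~\ref{known}(iii). In case (ii) the image of a bounded convex set is separable and lies in $rD\times[-r,r]^m$ for some $r>0$. This product has the RNP, since martingales with values in it converge in each coordinate. Now apply parts (i) and (ii) of Proposition~\ref{known}.
\end{proof}

The next lemma turns the failure of SCD into a property that can be used repeatedly with fixed constants. Its second step is a condensation argument of the type used by Stegall \cite{Ste} for non-separable duals.

\begin{Lemm}\label{lem:rich}
Let $C$ be a bounded convex subset of a separable space $X$, and assume that $C$ is not SCD. Then there are $x_0\in C$, numbers $\alpha<\beta$ and a non-empty set $\Phi\subset B_{X^*}$ with the following properties.
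\begin{enumerate}
\item[(i)] $f(x_0)<\alpha$ for every $f\in\Phi$.
\item[(ii)] Let $U$ be a weak$^*$ open set which meets $\Phi$, and let $Q$ be an operator on $X$ such that $Q(C)$ is SCD. Then there is $g\in\Phi\cap U$ for which $Q(\{x\in C\colon g(x)\ge\beta\})$ is norm dense in $Q(C)$.
\end{enumerate}
\end{Lemm}

\begin{proof}
Throughout the proof, $\V$ denotes a countable family of slices of $C$ with $C\in\V$.

\textbf{Step 1.} Let $C_0$ be a countable dense subset of $C$. For a triple $\tau=(x,\alpha,\beta)$, with $x\in C_0$ and rational $\alpha<\beta$, put
\[
\Phi_\tau(\V)=\bigl\{f\in B_{X^*}\colon f(x)<\alpha,\text{ and every }V\in\V\text{ meets }\{f\ge\beta\}\bigr\}.
\]
This set decreases when $\V$ increases. We claim that there is a triple $\tau$ such that $\Phi_\tau(\V)\ne\emptyset$ for all $\V$.

If not, choose for each $\tau$ a family $\V_\tau$ with $\Phi_\tau(\V_\tau)=\emptyset$, and let $\V$ be the union of these families. It is countable, so it is not determining. Thus there are a set $B$ meeting all members of $\V$ and a point $x\in C_0\setminus\cconv(B)$. By the Hahn--Banach theorem there are $f\in B_{X^*}$ and rationals $\alpha,\beta$ with
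\[
f(x)<\alpha<\beta<\inf f(B).
\]
For $\tau=(x,\alpha,\beta)$ we get $f\in\Phi_\tau(\V)\subset\Phi_\tau(\V_\tau)$, a contradiction. Fix a triple $\tau=(x_0,\alpha,\beta)$ as in the claim.

\textbf{Step 2.} Fix a countable base of the weak$^*$ topology of $B_{X^*}$. Call a member $O$ of this base \emph{small} if $O\cap\Phi_\tau(\V_O)=\emptyset$ for some family $\V_O$. Let $\V_0$ be the union of $\{C\}$ and of one such family for each small $O$, and put $\Phi=\Phi_\tau(\V_0)$. Then $\Phi$ is non-empty, satisfies (i), and meets no small set.

Let $U$ and $Q$ be as in (ii). There is a basic set $O\subset U$ which meets $\Phi$, and this $O$ is not small. Take a determining family of slices of $Q(C)$. Their preimages in $C$ are slices of $C$; let $\V$ consist of these preimages and the members of $\V_0$. Since $O$ is not small, there is
\[
g\in O\cap\Phi_\tau(\V)\subset U\cap\Phi.
\]
The set $Q(\{x\in C\colon g(x)\ge\beta\})$ is convex and meets every slice of the determining family. So its closure contains $Q(C)$.
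\end{proof}

From now on $s_1=\emptyset,s_2,s_3,\dots$ is a fixed enumeration of $\Tr$ in order of non-decreasing length.

\begin{Theo}\label{thm:tree}
Let $X$ be a separable Banach space which is not SCD. Then there are $\eps,M>0$ with the following property. One can choose vectors $y_{s_1},y_{s_2},\dots$ in $X$, one after another, so that they satisfy {\rm(a)} and {\rm(b)} of Lemma~\ref{lem:recognise} and
\[
\|R_ny_{s_n}\|<\delta_n\qquad(n\in\N).
\]
Here the tame operator $R_n$ and the number $\delta_n>0$ may be prescribed arbitrarily after $y_{s_1},\dots,y_{s_{n-1}}$ have been chosen.
\end{Theo}

\begin{proof}
By Proposition~\ref{known}(i), $X$ contains a bounded convex set $C$ which is not SCD. Take $x_0$, $\alpha$, $\beta$ and $\Phi$ from Lemma~\ref{lem:rich}, and put $\eps=(\beta-\alpha)/2$ and $M=\diam C$. We choose the $y_s$ in such a way that
\[
x_s:=x_0+\sum_{t\preceq s}y_t\in C\qquad(s\in\Tr),
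\]
which gives (a).

Say that a node $t$ is \emph{free} for an antichain $\ac$ if no $r\in\ac$ satisfies $r\preceq t$. After $n$ steps we shall have, for every antichain $\ac\subset\{s_1,\dots,s_n\}$ including the empty one, a functional $f_\ac\in\Phi$ such that
\begin{align}
f_\ac(y_t)&>\eps\quad\text{for all }t\in\ac,\label{eq:seen}\\
f_\ac(x_t)&<\alpha\quad\text{for all }t\in\{s_1,\dots,s_n\}\text{ which are free for }\ac.\label{eq:free}
\end{align}
Condition \eqref{eq:seen} gives (b). For $n=0$ let $f_\emptyset$ be any element of $\Phi$.

Suppose that $n$ steps have been made. Write $s=s_{n+1}$, $R=R_{n+1}$ and $\delta=\delta_{n+1}$. Let $p_0=x_0$ if $s=\emptyset$, and let $p_0=x_t$ if $s$ is an immediate successor of $t$. List as $\ac_1,\dots,\ac_N$ the antichains in $\{s_1,\dots,s_n\}$ for which $s$ is free. No earlier node extends $s$, so the new antichains at this step are exactly the sets $\ac_i\cup\{s\}$.

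Put $f_i=f_{\ac_i}$. Let $U_i$ be the set of all $g\in X^*$ which satisfy \eqref{eq:seen} and \eqref{eq:free} for $\ac_i$ in place of $f_{\ac_i}$, and also $g(p_0)<\alpha$. This set is weak$^*$ open. It contains $f_i$, by \eqref{eq:free} or, when $s=\emptyset$, by Lemma~\ref{lem:rich}(i). Choose
\[
0<\eta<\min\bigl\{\delta,\ \eps,\ \alpha-f_1(p_0),\dots,\alpha-f_N(p_0)\bigr\}.
\]

We now define $g_i\in\Phi\cap U_i$ and $p_i\in C$ for $i=1,\dots,N$ in turn. Given the previous ones, consider the operator
\[
Q_ix=\bigl(Rx,f_1(x),\dots,f_N(x),g_1(x),\dots,g_{i-1}(x)\bigr),
\]
with the maximum norm on its range. Since $R$ is tame, $Q_i(C)$ is SCD. Lemma~\ref{lem:rich}(ii) provides $g_i\in\Phi\cap U_i$ and $p_i\in C$ with
\[
g_i(p_i)\ge\beta,\qquad\|Q_i(p_i-p_{i-1})\|<\eta/N.
\]

Put $y_s=p_N-p_0$, so that $x_s=p_N\in C$. Adding the last estimates we obtain, for every $i\le N$,
\[
\|Ry_s\|<\eta<\delta,\qquad f_i(x_s)<f_i(p_0)+\eta<\alpha,\qquad g_i(x_s)>\beta-\eta.
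\]
The second inequality shows that the old functionals $f_\ac$ satisfy \eqref{eq:free} at step $n+1$ as well. The third one, together with $g_i(p_0)<\alpha$, gives
\[
g_i(y_s)>\beta-\eta-\alpha>\eps.
\]
Since $g_i\in U_i$, and $s$ is not free for $\ac_i\cup\{s\}$, the functional $f_{\ac_i\cup\{s\}}:=g_i$ satisfies \eqref{eq:seen} and \eqref{eq:free}. This completes the induction.
\end{proof}

\section{Unconditional bases and unconditional sums}\label{sec:sums}

We prove Theorem~\ref{mainA} in a slightly more precise form.

\begin{Theo}\label{thm:blocks}
Let $(Y_k)$ be an unconditional Schauder decomposition of $Y$ into SCD spaces, and let $X$ be a closed subspace of $Y$. The following assertions are equivalent:
\begin{enumerate}
\item[(i)] $X$ is not SCD;
\item[(ii)] $X$ contains a copy of $\St$.
\end{enumerate}
If they hold, some block sequence of $(Y_k)$ is equivalent to $(e_{s_n})_{n\in\N}$.
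\end{Theo}

\begin{proof}
The implication (ii) $\Rightarrow$ (i) follows from Theorem~\ref{thm:SnotSCD}.

Assume (i). The space $X$ is separable, because $Y$ is. Let $P_m$ be the natural projection onto $Y_1\oplus\dots\oplus Y_m$, with $P_0=0$. Let $K\ge1$ be such that all block sequences are $K$-unconditional. The operators $P_m|_X$ are tame by Proposition~\ref{known}(iii) and Lemma~\ref{lem:tame}(i).

Take $\eps$ from Theorem~\ref{thm:tree}, and put $\delta_n=2^{-n}\eps/(8K)$ and $m_0=0$. At step $n$ of that theorem prescribe $R_n=P_{m_{n-1}}|_X$ and $\delta_n$. Once $y_{s_n}$ has been chosen, pick $m_n>m_{n-1}$ with $\|y_{s_n}-P_{m_n}y_{s_n}\|<\delta_n$. The vectors
\[
z_{s_n}=(P_{m_n}-P_{m_{n-1}})y_{s_n}
\]
form a block sequence, and $\sum_n\|y_{s_n}-z_{s_n}\|\le2\sum_n\delta_n=\eps/(4K)$. The functionals in (b) extend to $Y$ with the same norm. By Lemma~\ref{lem:recognise}, both $(y_s)\subset X$ and $(z_s)$ are equivalent to the basis of $\St$.
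\end{proof}

Combining this with Propositions~\ref{prop:lp} and~\ref{known}(iv), we get the following.

\begin{Coro}\label{cor:lp}
Let $X$ embed into a space with an unconditional basis, or with an unconditional decomposition into SCD spaces. If $X$ contains no copy of $\ell_p$ for at least one $p\in[1,\infty)$, then $X$ is SCD. In that case every equivalent norm on $X$ with the alternative Daugavet property has numerical index one.
\end{Coro}

We can also give the exact condition on $E$ in the stability theorem for $E$-sums from \cite[Section~3]{SCD}.

\begin{Coro}\label{cor:sums}
Let $E$ have a normalised $1$-unconditional basis, and let $(X_k)$ be non-zero Banach spaces. Then $\bigl(\bigoplus_kX_k\bigr)_E$ is SCD if and only if $E$ and all the $X_k$ are SCD.
\end{Coro}

\begin{proof}
The sum contains $E$ and each $X_k$, so the condition is necessary. Suppose that the $X_k$ are SCD and their sum is not. Theorem~\ref{thm:blocks} gives disjointly supported vectors $z_s=(z_s(k))_k$ equivalent to the basis of $\St$. They are isometrically equivalent to the vectors $(\|z_s(k)\|)_k\in E$. So $E$ contains $\St$, and is not SCD by Theorem~\ref{thm:SnotSCD}.
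\end{proof}

\section{Banach lattices}\label{sec:lattices}

In this section $E$ is a non-zero separable order continuous Banach lattice. It has a weak unit. By \cite[Theorem~1.b.14]{LT} we may therefore regard it as an ideal of $L_1(\lambda)$, for some probability space $(\Omega,\Sigma,\lambda)$, such that $L_\infty(\lambda)\subset E$ and
\[
\|x\|_1\le\|x\|\le2\|x\|_\infty.
\]
By order continuity, an order bounded sequence in $E$ which converges to $0$ in measure converges to $0$ in norm.

\begin{Defi}[\cite{GT}]\label{def:od}
Let $u$ be a weak unit of $E$. The lattice $E$ is \emph{order dentable} if every non-empty closed bounded convex set $C\subset E_+$ other than $\{0\}$ has a slice $V$ with $\inf_{x\in V}\|x\wedge u\|>0$.
\end{Defi}

The last inequality says that $V$ contains no sequence converging to $0$ in measure. In particular, it does not depend on $u$.

\subsection{Order dentability}

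\begin{Prop}\label{prop:notod}
If $E$ is SCD, then it is order dentable.
\end{Prop}

\begin{proof}
Let $C\subset E_+$ be a bounded convex set containing some $x_0\ne0$. Suppose that every slice of $C$ contains a sequence converging to $0$ in measure. Choose $\theta>0$ so small that $\int_Ax_0\,d\lambda>\theta$ whenever $\lambda(\Omega\setminus A)\le\theta$.

Given slices $V_1,V_2,\dots$ of $C$, pick $x_n\in V_n$ with $\lambda\{x_n>\theta\}\le2^{-n}\theta$, and put $A=\bigcap_n\{x_n\le\theta\}$. The functional $x\mapsto\int_Ax\,d\lambda$ is at most $\theta$ at every $x_n$, and it exceeds $\theta$ at $x_0$. Hence $(V_n)$ is not determining, and $C$ is not SCD.
\end{proof}

The next proof follows the martingale approach of \cite{GT}. We add a truncation, which allows $E$ to contain $c_0$. We use the standard fact that a closed bounded convex set has the RNP if and only if every martingale with values in it, adapted to finite $\sigma$-algebras, converges in the Bochner $L_1$-norm (see \cite[Chapter~2]{Bourgin}).

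\begin{Prop}\label{prop:od}
If $E$ is order dentable, then the closure $D$ of $B_E$ in $L_1(\lambda)$ has the RNP.
\end{Prop}

\begin{proof}
We first note that $D$ is solid and that $D\cap L_\infty(\lambda)\subset B_E$. Indeed, let $|y|\le|x|$, where $x$ is the $L_1$-limit of $x_n\in B_E$. The functions $y_n=(y\wedge|x_n|)\vee(-|x_n|)$ belong to $B_E$, converge to $y$ in $L_1(\lambda)$, and satisfy $|y_n|\le|y|$. If $y$ is bounded, they converge in $E$ as well.

Suppose that $D$ fails the RNP. Then there is a $D$-valued martingale $(M_n)$ on a probability space $T$ which does not converge in $L_1(T;L_1(\lambda))$. It is adapted to finite $\sigma$-algebras $\mathcal F_n$, whose atoms may be assumed to have positive measure. We regard $(M_n)$ as a scalar martingale on $T\times\Omega$ with respect to $\mathcal F_n\otimes\Sigma$. It is bounded in $L_1$ and not uniformly integrable. The conditional expectation $\Ex_n$ averages over the atoms of $\mathcal F_n$ in the first variable. Integrals below are over $T\times\Omega$.

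\textbf{Step 1: a positive martingale tending to zero.} For fixed $n$, the functions $\Ex_n|M_m|$, $m\ge n$, are $D$-valued and increase with $m$. Their limits $N_n$ form a positive $D$-valued martingale with $N_n\ge|M_n|$. So $(N_n)$ is not uniformly integrable either. Let $N_\infty$ be its almost everywhere limit, and put
\[
P_n=N_n-\Ex_nN_\infty.
\]
By Fatou's lemma $0\le P_n\le N_n$. Moreover, $(P_n)$ is a martingale, $P_n\to0$ almost everywhere, and $a:=\int P_n>0$.

\textbf{Step 2: truncation.} Choose numbers $c_k$ with $\sum_k\int_{\{P_k>c_k\}}P_k\le a/2$, and put $G_m=\bigcap_{k\le m}\{P_k\le c_k\}$. Then $(P_m\one_{G_m})$ is a positive supermartingale, and
\[
\int P_m\one_{G_m}\ge a-\sum_{k\le m}\int_{\{P_k>c_k\}}P_m=a-\sum_{k\le m}\int_{\{P_k>c_k\}}P_k\ge\frac a2.
\]
The decreasing limits $H_n=\lim_m\Ex_n(P_m\one_{G_m})$ therefore form a martingale with
\[
0\le H_n\le P_n\one_{G_n}\le\min\{N_n,c_n\},\qquad\int H_n\ge a/2.
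\]
In particular $H_n\to0$ almost everywhere, and all values $H_n(t)$ lie in $D\cap L_\infty(\lambda)\subset B_E$.

\textbf{Step 3: the set.} Let $C\subset E_+$ be the closed convex hull in $E$ of all the values $H_n(t)$. Then $C$ is bounded and $C\ne\{0\}$. Let $V=\{x\in C\colon f(x)>\gamma\}$ be a slice. It contains the value of some $H_n$ on an atom $A$ of $\mathcal F_n$. For $m\ge n$, the mean of $f(H_m(t))$ over $A$ is a fixed number greater than $\gamma$, and $f(H_m(t))\le\|f\|$. Hence the measures of the sets
\[
A_m=\{t\in A\colon H_m(t)\in V\}
\]
are bounded away from zero. Since $\int H_m\wedge\one\to0$, there are $t_m\in A_m$ with $\|H_m(t_m)\wedge\one\|_1\to0$. So every slice of $C$ contains a sequence converging to $0$ in measure, and $E$ is not order dentable.
\end{proof}

\subsection{SCD lattices}

\begin{Theo}\label{thm:sublattice}
Let $E$ be order dentable. A closed subspace $X$ of $E$ is SCD if and only if it contains no copy of $\St$.
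\end{Theo}

\begin{proof}
One implication follows from Theorem~\ref{thm:SnotSCD}. Suppose that $X$ is not SCD. By Proposition~\ref{prop:od} and Lemma~\ref{lem:tame}(ii), the inclusion $R\colon X\to L_1(\lambda)$ is tame. We combine Theorem~\ref{thm:tree} with the disjointification argument of Kadec and Pe\l czy\'nski \cite{KP}.

Take $\eps$ from Theorem~\ref{thm:tree}, and put $\tau_n=2^{-n}\eps/12$. At step $n$, use order continuity to find $\gamma_n>0$ such that
\[
\|y_{s_k}\one_A\|<\tau_n\qquad\text{whenever }k<n\text{ and }\lambda(A)<\gamma_n,
\]
and prescribe $R_n=R$ and $\delta_n=\gamma_n\tau_n$. The set $A_n=\{|y_{s_n}|>\tau_n\}$ then has measure less than $\gamma_n$. The functions
\[
z_{s_k}=y_{s_k}\one_{A_k\setminus\bigcup_{n>k}A_n}
\]
are pairwise disjoint, hence $1$-unconditional. Furthermore,
\[
\|y_{s_k}-z_{s_k}\|\le\|y_{s_k}\one_{\Omega\setminus A_k}\|+\sum_{n>k}\|y_{s_k}\one_{A_n}\|\le2\tau_k+\sum_{n>k}\tau_n=3\tau_k.
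\]
Since $\sum_k3\tau_k=\eps/4$, Lemma~\ref{lem:recognise} shows that $(y_s)$ spans a copy of $\St$ in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
An SCD lattice is order dentable by Proposition~\ref{prop:notod}, and it contains no copy of $\St$ by Theorem~\ref{thm:SnotSCD}. The converse is Theorem~\ref{thm:sublattice} with $X=E$.
\end{proof}

\begin{Coro}\label{cor:lattices}
\leavevmode
\begin{enumerate}
\item[(i)] A separable Banach lattice without copies of $c_0$ is SCD if and only if it has the RNP.
\item[(ii)] A separable rearrangement invariant space on $[0,1]$ is SCD if and only if it differs from $L_1[0,1]$ as a set and contains no copy of $\St$.
\end{enumerate}
\end{Coro}

\begin{proof}
(i) Such a lattice is order continuous. If it is SCD, then it is order dentable by Proposition~\ref{prop:notod}, and so it has the RNP by the theorem of Ghoussoub and Talagrand \cite{GT}. The converse follows from parts (i) and (ii) of Proposition~\ref{known}.

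(ii) The space $L_1[0,1]$ is not SCD \cite[Example~2.13]{SCD}. Let $E$ be any other separable rearrangement invariant space. It is order continuous, and its fundamental function $\varphi$ satisfies $\varphi(t)/t\to\infty$ as $t\to0$. The standard inequality
\[
\int_A|x|\,d\lambda\le\frac{\lambda(A)}{\varphi(\lambda(A))}\,\|x\|
\]
shows that bounded subsets of $E$ are uniformly integrable. Let $C\subset E_+$ be bounded, with $\sigma=\sup_{x\in C}\int x\,d\lambda>0$. Then the slice $\{x\in C\colon\int x\,d\lambda>\sigma/2\}$ contains no sequence converging to $0$ in measure. So $E$ is order dentable, and Theorem~\ref{mainB} applies.
\end{proof}

\section{Open problems}

Theorem~\ref{thm:tree} holds in every separable non-SCD space, but we can identify the span of the resulting tree only in the presence of unconditionality. Our results therefore do not characterise SCD among all Banach spaces. We have not been able to answer the following questions.

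\begin{enumerate}
\item Is there a version of Theorem~\ref{mainB} for separable Banach lattices which are not order continuous?
\item Does Corollary~\ref{cor:lattices}(i) extend to subspaces? In particular, does every SCD subspace of $L_1[0,1]$ have the RNP?
\item Let $X$ be SCD and $1<p<\infty$. Must the Bochner space $L_p(X)$ be SCD?
\end{enumerate}

Regarding the last question, suppose that $X$ has a $1$-unconditional basis. Then $L_p(X)$ is a separable order continuous lattice. It is order dentable, as one sees by applying the uniform integrability argument of Corollary~\ref{cor:lattices}(ii) to a suitable coordinate. In this case the question is thus whether $\St$ can embed into $L_p(X)$ without embedding into $X$.

\end{document}
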